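# Intersection forms of Euler–Laplace integrals with arbitrary coefficients

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a finite formula for the inverse of the cohomology intersection form of an Euler–Laplace integral. It comes from a quadratic period relation that needs no triangulation, non-degeneracy or non-resonance. For non-degenerate coefficients, we show that the intersection form exists exactly at the non-resonant parameters, and that it is rational over $\mathbb Q$ with an explicit denominator in the parameters. We also determine all triangulations for which Matsubara-Heo's expansion into $\Gamma$-series is valid.

## 1. Introduction

The object of this paper is the Euler–Laplace integral
$$\int_\Gamma\Phi\,\omega,\qquad \Phi=e^{h_0(x)}h_1(x)^{-\gamma_1}\cdots h_k(x)^{-\gamma_k}x^c .$$
Here $h_0,\dots,h_k$ are Laurent polynomials in $x=(x_1,\dots,x_n)$, with $h_1,\dots,h_k$ non-zero, and $\omega$ is an algebraic $n$-form on $U=\{x\in(\mathbb C^\times)^n\mid h_1\cdots h_k\ne0\}$. We assume $\gamma_l\notin\mathbb Z$. Integral exponents are discussed in Remark 3.2.

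Let $H$ and $H^\vee$ be the $n$-th algebraic de Rham cohomology groups of $\nabla=\mathrm d+\mathrm d\log\Phi\wedge$ and $\nabla^\vee=\mathrm d-\mathrm d\log\Phi\wedge$ on $U$. Rapid decay cycles $\Gamma$ for $\Phi$ and $\Gamma^\vee$ for $\Phi^{-1}$ have a homology intersection number $\langle\Gamma,\Gamma^\vee\rangle_h$. Under the regularization condition there is also a cohomology intersection form $\langle\bullet,\bullet\rangle_{ch}:H\times H^\vee\to\mathbb C$. We use the conventions of [MH], recalled in §2.

The associated GKZ data are as follows. Put $d=n+k$, $t=(y_1,\dots,y_k,x)$, $\delta=(\gamma,c)$, and
$$f(t)=h_0(x)+\sum_{l=1}^ky_lh_l(x)=\sum_{j=1}^Nz_jt^{a_j},\qquad A=(a_1|\cdots|a_N).$$
We take the columns to be distinct, non-zero and to generate $\mathbb Z^d$. For a vector $w$, $|w|$ is the sum of its entries. A function of one variable applied to $w$ means the product of its values at the entries, and $(a)_m=\Gamma(a+m)/\Gamma(a)$. For $u=(u',u'')\in\mathbb Z^k\times\mathbb Z^n$ we set
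$$\omega_u=(-1)^{|u'|}(\gamma)_{u'}\,h^{-u'}x^{u''}\frac{\mathrm dx}{x},\qquad \omega_u^\vee=(-\gamma)_{u'}\,h^{-u'}x^{u''}\frac{\mathrm dx}{x}.$$
These forms span $H$ and $H^\vee$. When the intersection form exists, we write
$$K(u,v)=\frac{\langle\omega_u,\omega^\vee_v\rangle_{ch}}{(2\pi\sqrt{-1})^n\gamma_1\cdots\gamma_k}.$$

The main theorem of [MH] expands $K(u,v)$ into products of $\Gamma$-series. It requires a convergent unimodular regular triangulation, a very generic $\delta$, and a point $z$ close to the corresponding toric limit. Our first result is a finite formula that requires none of these.

Fix $\kappa\in\mathbb R^d$ lying in no lattice translate of the span of fewer than $d$ columns. For a $d$-element set $I$ with $\det A_I\ne0$, put $a_I=\sum_{i\in I}a_i$, $z_I=\prod_{i\in I}z_i$ and $\Pi_I=\sum_{i\in I}(0,1)a_i$. Summing over all such $I$, we define
$$B=\sum_{b,b'}B_{bb'}\,t^b\otimes t^{b'}=(-1)^d\sum_I|\det A_I|\,z_I\sum_{b\in\mathbb Z^d,\ b+\kappa\in\Pi_I}t^b\otimes t^{a_I-b}.$$

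**Theorem 1.1.** *Let $z$ and $c$ be arbitrary.*

1. *For all rapid decay $n$-cycles $\Gamma$ and $\Gamma^\vee$,*
$$(2\pi\sqrt{-1})^n\gamma_1\cdots\gamma_k\,\langle\Gamma,\Gamma^\vee\rangle_h=\sum_{b,b'}B_{bb'}\int_\Gamma\Phi\,\omega_b\int_{\Gamma^\vee}\Phi^{-1}\omega^\vee_{b'}.$$
2. *The cohomology intersection form exists if and only if $[B]=\sum B_{bb'}[\omega_b]\otimes[\omega^\vee_{b'}]\in H\otimes H^\vee$ is non-degenerate. In that case $K$ is the inverse of $[B]$.*

Thus the matrix of $K$ is obtained by reducing finitely many explicit forms to a basis and taking a transposed inverse. This applies also on the singular locus of the GKZ system, for instance to non-generic hyperplane arrangements.

To state the second result, let $\Delta$ be the convex hull of $0,a_1,\dots,a_N$, and put $r=d!\operatorname{vol}(\Delta)$. A point $z$ is *non-degenerate* if, for each face of $\Delta$ not containing $0$, the part of $f$ supported on that face has no critical point in $(\mathbb C^\times)^d$. These points form the set $\Omega=\{E\neq0\}$, where $E\in\mathbb Q[z]$ is the product of the principal determinants of the facets of $\Delta$ not containing $0$ [GKZ, Chapter 10]. Each such facet is the level set at height $1$ of a linear form on $\Delta$. Let $\nu$ be the maximum of these forms.

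For a facet $F$ of the cone $\mathbb R_{\ge0}A$, let $\ell_F$ be the primitive integral linear form that vanishes on $F$ and is non-negative on the cone. The parameter $\delta$ is *non-resonant* if $\ell_F(\delta)\notin\mathbb Z$ for all $F$. We put
$$P_{u,v}(\delta)=\prod_F\ \prod_{m\in\mathbb Z,\ \ell_F(v)\le m\le-\ell_F(u)}\bigl(\ell_F(\delta)-m\bigr).$$

**Theorem 1.2.** *For $z\in\Omega$, the cohomology intersection form exists if and only if $\delta$ is non-resonant. At all such points $K(u,v)$ is given by one rational function, and*
$$P_{u,v}\,K(u,v)\in\mathbb Q[z,E^{-1}][\delta],\qquad \deg_\delta K(u,v)\le\nu(u+v)-d .$$

Here the degree of a rational function is that of its numerator minus that of its denominator. In particular, $K(u,v)=0$ when $u+v$ is an interior point of $d\Delta$.

We turn to series. A *triangulation* $T$ is a simplicial complex on a subset of $\{1,\dots,N\}$ whose cones form a simplicial fan with support $\mathbb R_{\geq0}A$. We write $\sigma\in T$ for its maximal simplices. We call $T$ *full* if $|A_\sigma^{-1}a_j|\le1$ for all $\sigma\in T$ and all $j$. The convergent regular triangulations of [MH] are the full regular ones. The parameter $\delta$ is *very generic* if no vector $A_\sigma^{-1}(\delta+g)$, with $\sigma\in T$ and $g\in\mathbb Z^d$, has an integral entry.

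Let $q^{\sigma,g}\in\mathbb C^N$ be $A_\sigma^{-1}(\delta+g)$ extended by zero outside $\sigma$. We use the $\Gamma$-series
$$\varphi_{\sigma,g}(u)=\sum_{\substack{p\in-q^{\sigma,g}+\mathbb Z^N\\ Ap=-\delta-u}}\frac{z^p}{\Gamma(1+p)},\qquad 
\varphi^\vee_{\sigma,g}(v)=\sum_{\substack{q\in q^{\sigma,g}+\mathbb Z^N\\ Aq=\delta-v}}\frac{(-1)^{|q-q^{\sigma,g}|}z^q}{\Gamma(1+q)},$$
and set
$$S_T(u,v)=\sum_{\sigma\in T}\ \sum_{g\in\mathbb Z^d/\mathbb ZA_\sigma}\frac{\pi^d\,\varphi_{\sigma,g}(u)\,\varphi^\vee_{\sigma,g}(v)}{|\det A_\sigma|\,\sin\pi A_\sigma^{-1}(\delta+g)}.$$
The summands do not depend on the representatives $g$. A formal Laurent series $S$ in $z$ is a *formal expansion* of a rational function $K$ if there is a non-zero $Q\in\mathbb C[z]$ such that $QK$ is polynomial in $z$ and $QS=QK$.

**Theorem 1.3.** *For any triangulation $T$, $S_T(u,v)$ is a formal Laurent series in $z$. Its coefficients are rational in $\delta$ and regular at every non-resonant $\delta$.*

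1. *If $T$ is full and regular, then for every non-resonant $\delta$ this Laurent series converges on the open set $U_T$ of §4, and $K(u,v)=S_T(u,v)$ on $U_T\cap\Omega$.*
2. *Whether or not $T$ is regular, $S_T(u,v)$ is a formal expansion of $K(u,v)$ for all $u,v$ if and only if $T$ is full.*

### 1.1. Earlier formulas for intersection numbers

Twisted period relations go back to Cho and Matsumoto [CM]. A general framework for irregular connections is given in [FSY].

For Euler integrals, that is, for $h_0=0$, rationality in $z$ was proved in [MTa]. In the same case Goto and Matsubara-Heo [GM] removed unimodularity from the formula of [MH] and proved rationality in the parameters. Their formula keeps a regular triangulation and a very generic parameter. Rationality for $h_0\neq0$ is stated as an expectation after [MH, Theorem 8.1], and Theorem 1.2 confirms it. A formal relative of Theorem 1.3(1) is the comparison of the higher residue pairing with the equivariant Poincaré pairing in [CCIT].

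For homogeneous $A$, the tensor $B$ is due to Borisov and Han [BH], up to sign conventions. Guided by the Fulton–Sturmfels displacement formula, they proved that it gives a constant pairing between solutions of better-behaved GKZ systems. They also evaluated it on $\Gamma$-series, including those with generic parameter. Lemma 4.1 and Proposition 4.2 below extend these two arguments to inhomogeneous $A$. What Theorem 1.1 adds is that $B$ computes the topological intersection number, for every $A$ and at every value of the coefficients.

### 1.2. Our method: deforming the diagonal

The proofs in [MH] and [GM] construct a basis of cycles and compute its intersection matrix. We instead expand the current of the diagonal in the square of the torus into a Fourier series, and move each mode in a direction in which it decays. Only the modes occurring in $B$ survive in the limit. The remaining results are deduced from this formula. We do not determine the order of the poles of $K$ along $E=0$.

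### 1.3. The structure of the paper

In §2 we collect the facts about pairings that we use. Theorem 1.1 is proved in §3. In §4 we evaluate $B$ on $\Gamma$-series. Theorems 1.2 and 1.3(1) are proved in §5, and Theorem 1.3(2) in §6. Two examples are given in §7. The appendix contains an estimate needed in §3.

## 2. Rapid decay pairings and the Cayley trick

As in [MH], an $n$-dimensional complex manifold with coordinates $x_j$ is oriented by the order $(\operatorname{Re}x_1,\dots,\operatorname{Re}x_n,\operatorname{Im}x_1,\dots,\operatorname{Im}x_n)$. With this choice, forms $\alpha_i,\beta_i$ of middle degree on $U_i$ satisfy
$$\int_{U_1\times U_2}(\alpha_1\wedge\alpha_2)\wedge(\beta_1\wedge\beta_2)=\int_{U_1}\alpha_1\wedge\beta_1\int_{U_2}\alpha_2\wedge\beta_2.\tag{2.1}$$

A smooth form on $U$ is *rapidly decreasing* if it vanishes to infinite order along the boundary of a smooth compactification. These are the Schwartz forms. The notion is independent of the compactification, and it is preserved by exterior products and by extension by zero from a Zariski open subset [AG].

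Let $H_{rd}$ and $H_{rd}^\vee$ be the $n$-th cohomology groups of $\nabla$ and $\nabla^\vee$ on such forms. We use the following facts from [Hi] and [MH, §4], which hold for all $z$ and $\delta$.

* Integration of the wedge product gives perfect pairings $H^\vee_{rd}\times H\to\mathbb C$ and $H_{rd}\times H^\vee\to\mathbb C$ of finite-dimensional spaces.
* Rapid decay cycles $\Gamma,\Gamma^\vee$ have Poincaré duals $\alpha\in H^\vee_{rd}$ and $\beta\in H_{rd}$, and
$$\int_\Gamma\Phi\,\omega=\int\alpha\wedge\omega,\qquad\int_{\Gamma^\vee}\Phi^{-1}\omega=\int\beta\wedge\omega,\qquad\langle\Gamma,\Gamma^\vee\rangle_h=\int\alpha\wedge\beta.\tag{2.2}$$
* The canonical map $\operatorname{can}:H^\vee_{rd}\to H^\vee$ is characterized by $\int\beta\wedge\operatorname{can}(\alpha)=\int\beta\wedge\alpha$ for all $\beta\in H_{rd}$.

We say that the cohomology intersection form *exists* if $\operatorname{can}$ is bijective. This is the regularization condition. The form is then $\langle\omega,\psi\rangle_{ch}=\int\omega\wedge\operatorname{can}^{-1}\psi$.

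Now let $X=(\mathbb C^\times)^d$, $\theta_i=t_i\partial/\partial t_i$, and
$$D_i=\theta_i+\delta_i+(\theta_if),\qquad D_i^\vee=\theta_i-\delta_i-(\theta_if).$$
The top de Rham groups of $(t^\delta e^f)^{\pm1}$ on $X$ are
$$\mathcal H=\mathbb C[t^{\pm1}]\Big/\sum_iD_i\mathbb C[t^{\pm1}],\qquad\mathcal H^\vee=\mathbb C[t^{\pm1}]\Big/\sum_iD^\vee_i\mathbb C[t^{\pm1}].$$
The following form of the Cayley trick is well known; compare [AS] and [MH, §3].

**Lemma 2.1.** *The maps $t^u\mapsto\omega_u$ and $t^u\mapsto\omega_u^\vee$ induce isomorphisms $\mathcal H\simeq H$ and $\mathcal H^\vee\simeq H^\vee$.*

*Proof.* For $l\le k$ and $\psi$ independent of $y_l$, we have $D_l(\psi y_l^m)=(\gamma_l+m)\psi y_l^m+h_l\psi y_l^{m+1}$. Since $\gamma_l+m\neq0$, the cokernel of $D_l$ is the direct limit under multiplication by $h_l$. The substitution $y_l^m\mapsto(-1)^m(\gamma_l)_mh_l^{-m}$ identifies it with the localization at $h_l$. After these $k$ substitutions, $D_{k+i}$ becomes $x_i\partial_{x_i}+x_i\partial_{x_i}\log\Phi$. The dual case is the same. ∎

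Finally we quote the rank theorem ([AS]; in this form it is the main theorem of [Fu]).

**Theorem 2.2.** *For any integer matrix $A$ of rank $d$ and any $\delta\in\mathbb C^d$, the spaces $\mathcal H$ are the fibres of an algebraic vector bundle of rank $r$ over $\Omega$. It carries the integrable connection induced by $\partial/\partial z_j+t^{a_j}$.*

The same holds for $\mathcal H^\vee$, with the operators $\partial/\partial z_j-t^{a_j}$.

## 3. A finite formula for intersection numbers

### 3.1. Laplace integrals

**Proposition 3.1.** *Let $z$ and $\delta$ be arbitrary. Let $\alpha,\beta$ be rapidly decreasing $d$-forms on $X$ with $\mathrm d\alpha=\mathrm d\log(t^\delta e^f)\wedge\alpha$ and $\mathrm d\beta=-\mathrm d\log(t^\delta e^f)\wedge\beta$. Then*
$$(2\pi\sqrt{-1})^d\int_X\alpha\wedge\beta=\sum_{b,b'}B_{bb'}\int_X\alpha\wedge t^b\frac{\mathrm dt}t\int_X\beta\wedge t^{b'}\frac{\mathrm dt}t .$$

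*Proof. Step 1: a family of forms on $\mathbb R^d$.* On $X\times X$, with coordinates $(t,s)$, write $t=\xi s$ and $\xi=\exp(\rho+\sqrt{-1}\,\phi)$. Put $\mu_j=z_js^{a_j}$ and
$$f_\xi(s)=f(t)-f(s)=\sum_j(\xi^{a_j}-1)\mu_j .$$
For a sequence $I=(i_1,\dots,i_p)$ and $b\in\mathbb Z^d$, define
$$\Psi_{I,b}=\xi^b\,\mathrm d\mu_{I}\wedge\alpha(t)\wedge\beta(s)\wedge\frac{\mathrm d\xi}\xi,\qquad \mathrm d\mu_I=\mathrm d\mu_{i_1}\wedge\dots\wedge\mathrm d\mu_{i_p}.$$
We have $\mathrm d(\alpha\wedge\beta)=(\mathrm df_\xi+\mathrm d\log\xi^\delta)\wedge\alpha\wedge\beta$, and each $\mathrm d\xi_i$ is annihilated by $\mathrm d\xi/\xi$. Hence
$$\mathrm d\Psi_{I,b}=\sum_j(\Psi_{jI,b+a_j}-\Psi_{jI,b}),$$
where $jI=(j,i_1,\dots,i_p)$.

Let $\Theta_{I,b}$ be the integral of $\Psi_{I,b}$ along the fibres $(S^1)^d\times X$ of $(\xi,s)\mapsto\rho$, with the base differentials written first. It is a $p$-form on $\mathbb R^d$, alternating in $I$, and
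$$\mathrm d\Theta_{I,b}=\sum_j(\Theta_{jI,b+a_j}-\Theta_{jI,b}).\tag{3.1}$$

*Step 2: a conserved quantity.* For $\lambda\ge0$, consider the singular cube
$$C_{I,b}(\lambda):[0,1]^p\to\mathbb R^d,\qquad\epsilon\mapsto\lambda(\epsilon_1a_{i_1}+\dots+\epsilon_pa_{i_p}-b-\kappa).$$
Let $W_{I,b}(\lambda)$ be the prism $[0,\lambda]\times[0,1]^p\to\mathbb R^d$ swept out by these cubes. With $I$ running over increasing sequences of length $p$, put
$$Q_p(\lambda)=\sum_{I,b}\int_{C_{I,b}(\lambda)}\Theta_{I,b},\qquad Y_p(\lambda)=\sum_{I,b}\int_{W_{I,b}(\lambda)}\mathrm d\Theta_{I,b}.$$
The appendix shows that, for every $M$, every $J$ and every $b'\in\{b,b\pm a_1,\dots,b\pm a_N\}$,
$$\|\Theta_{J,b'}(\rho)\|\le C_M(1+\|b\|)^{-M}e^{-\|\rho\|}\quad\text{on the image of }W_{I,b}(\lambda),\tag{3.2}$$
with $C_M$ independent of $b$ and $\lambda$. For fixed $\lambda$ the prisms have volume $O(1+\|b\|)$. So all sums in this step converge absolutely.

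The faces $\epsilon_m=1$ and $\epsilon_m=0$ of $C_{I,b}$ are $C_{I\setminus i_m,b-a_{i_m}}$ and $C_{I\setminus i_m,b}$. Stokes' theorem gives
$$\int_{C_{I,b}(\lambda)-C_{I,b}(0)}\Theta_{I,b}=\int_{W_{I,b}}\mathrm d\Theta_{I,b}+\sum_{m=1}^p(-1)^{m-1}\int_{W_{I\setminus i_m,b-a_{i_m}}-W_{I\setminus i_m,b}}\Theta_{I,b}.$$
Sum over $I$ and $b$. In the last term, put $j=i_m$ and $I'=I\setminus j$, and shift $b$ by $a_j$ in the first prism. That term becomes
$$\sum_{I',b}\int_{W_{I',b}}\sum_j(\Theta_{jI',b+a_j}-\Theta_{jI',b}),$$
which is $Y_{p-1}$ by (3.1). Thus $Q_p(\lambda)-Q_p(0)=Y_p+Y_{p-1}$, where $Y_{-1}=0$. Also $Y_d=0$, since $\mathbb R^d$ has no non-zero $(d+1)$-forms. It follows that
$$Q=\sum_{p=0}^d(-1)^pQ_p(\lambda)$$
is independent of $\lambda$.

*Step 3: the value at $\lambda=0$.* Only $p=0$ contributes. Let $G(\phi)=\int_X\alpha(e^{\sqrt{-1}\phi}s)\wedge\beta(s)$, a smooth function on $(S^1)^d$. Fourier inversion gives
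$$Q=(\sqrt{-1})^d\sum_b\int e^{\sqrt{-1}\,b\cdot\phi}G(\phi)\,\mathrm d\phi=(2\pi\sqrt{-1})^d\int_X\alpha\wedge\beta .$$

*Step 4: the limit $\lambda\to\infty$.* Let $p<d$. By the choice of $\kappa$, no cube $C_{I,b}(1)$ contains $0$. These cubes form a locally finite family, so their distances from $0$ are at least some $\varepsilon>0$. By (3.2), $Q_p(\lambda)=O(\lambda^pe^{-\varepsilon\lambda})$, which tends to $0$.

Let $p=d$. Then $\mathrm d\mu_I=\det A_I\,z_Is^{a_I}\,\mathrm ds/s$, so we may assume $\det A_I\neq0$. The origin is not on the boundary of $C_{I,b}(1)$. Hence $C_{I,b}(\lambda)$ exhausts $\mathbb R^d$ if $b+\kappa\in\Pi_I$, and leaves every compact set otherwise. By (3.2) and dominated convergence,
$$Q=(-1)^d\sum_I\operatorname{sgn}(\det A_I)\sum_{b+\kappa\in\Pi_I}\int_{X\times X}\Psi_{I,b}.$$
Here $X\times X$ has the product of the orientations of its factors, which the change $(\xi,s)\mapsto(t,s)$ preserves. Finally,
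$$\Psi_{I,b}=\det A_I\,z_I\Bigl(\alpha(t)\wedge t^b\frac{\mathrm dt}t\Bigr)\wedge\Bigl(\beta(s)\wedge s^{a_I-b}\frac{\mathrm ds}s\Bigr).$$
No sign appears, because the reordering takes four transpositions of $d$-forms. Comparing with Step 3 proves the proposition. ∎

Since the pairings of §2 are perfect, the class $[B]\in\mathcal H\otimes\mathcal H^\vee$ does not depend on $\kappa$.

### 3.2. Euler–Laplace integrals

*Proof of Theorem 1.1.* The coordinates $\eta_l=y_lh_l$ identify the open set $\{h_1\cdots h_k\ne0\}\subset X$ with $(\mathbb C^\times)^k\times U$. There we have
$$t^\delta e^f=\Phi\prod_l\eta_l^{\gamma_l}e^{\eta_l},\qquad t^u\frac{\mathrm dt}t=\eta^{u'}\frac{\mathrm d\eta}\eta\wedge h^{-u'}x^{u''}\frac{\mathrm dx}x .$$

The first de Rham groups of $(\eta_l^{\gamma_l}e^{\eta_l})^{\pm1}$ on $\mathbb C^\times$ have basis $\mathrm d\eta_l/\eta_l$. By perfectness there are rapidly decreasing $1$-forms $\alpha_l,\beta_l$, closed for the two twisted differentials as in Proposition 3.1, such that for all $m\in\mathbb Z$
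$$\int\alpha_l\wedge\eta_l^m\frac{\mathrm d\eta_l}{\eta_l}=(-1)^m(\gamma_l)_m,\qquad\int\beta_l\wedge\eta_l^m\frac{\mathrm d\eta_l}{\eta_l}=(-\gamma_l)_m .$$
For the polynomial $\eta_l$ and $\kappa=1/2$, the tensor $B$ is $-1\otimes\eta_l$. So Proposition 3.1 gives $2\pi\sqrt{-1}\int\alpha_l\wedge\beta_l=\gamma_l$.

Take representatives of $\alpha\in H_{rd}^\vee$ and $\beta\in H_{rd}$. Extend $\alpha_1\wedge\dots\wedge\alpha_k\wedge\alpha$ and $\beta_1\wedge\dots\wedge\beta_k\wedge\beta$ by zero to $X$. Proposition 3.1 and (2.1) give
$$(2\pi\sqrt{-1})^n\gamma_1\cdots\gamma_k\int_U\alpha\wedge\beta=\sum B_{bb'}\int_U\alpha\wedge\omega_b\int_U\beta\wedge\omega^\vee_{b'} .$$
By (2.2), this proves (1). Multiplying by $(-1)^n$ and letting $\beta$ vary, we obtain
$$(2\pi\sqrt{-1})^n\gamma_1\cdots\gamma_k\operatorname{can}(\alpha)=\sum B_{bb'}\Bigl(\int\omega_b\wedge\alpha\Bigr)[\omega^\vee_{b'}].$$
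The right side is the contraction of $[B]$ with $\alpha\in H^\vee_{rd}\simeq\operatorname{Hom}(H,\mathbb C)$. This proves (2). ∎

**Remark 3.2.** The proof uses no assumption on $A$. If some $\gamma_l$ is an integer, replace $\alpha,\beta$ by $h_l^{\gamma_l}\alpha$ and $h_l^{-\gamma_l}\beta$, and extend them by zero across $\{h_l=0\}$. This does not change $\int\alpha\wedge\beta$. The homology intersection number is therefore given by Theorem 1.1(1) with $h_l$ deleted.

## 4. Period relations for $\Gamma$-series

By Lemma 2.1 and Theorem 1.1, it remains to study $[B]\in\mathcal H\otimes\mathcal H^\vee$ and its inverse $K$. From now on we allow any $\delta\in\mathbb C^d$. For a bilinear form $S$ we write $S(u,v)=S(t^u,t^v)$ and $S(B)=\sum B_{bb'}S(b,b')$.

**Lemma 4.1.** *The element $(\partial/\partial z_j+t^{a_j}\otimes1-1\otimes t^{a_j})B$ lies in the sum of the images of the operators $D_i\otimes1+1\otimes D_i^\vee$ on tensors with coefficients in $\mathbb C[z]$. In particular, $[B]$ is horizontal.*

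*Proof.* We use the notation of §3.1 and identify $t^b\otimes t^{b'}$ with $t^bs^{b'}$. For a sequence $I$ of length $d$, put
$$\chi_I=\operatorname{sgn}(\det A_I)\sum_{b+\kappa\in\Pi_I}\xi^b,$$
with $\chi_I=0$ if $\det A_I=0$. Then $(-1)^dB\,\mathrm ds/s=\sum_I\chi_I\,\mathrm d\mu_I$, summed over increasing $I$.

For $J=(j_0,\dots,j_d)$, the map $\epsilon\mapsto\sum\epsilon_ma_{j_m}$ from $\partial[0,1]^{d+1}$ to $\mathbb R^d$ has degree zero. Counting the preimages of each point $b+\kappa$ with signs gives
$$\sum_{m=0}^d(-1)^m(\xi^{a_{j_m}}-1)\chi_{J\setminus j_m}=0.$$
Let $\zeta_j=\sum_{I'}\chi_{jI'}\,\mathrm d\mu_{I'}$, summed over increasing $I'$ of length $d-1$. Let $\mathrm d_s$ be the differential in $s$ at fixed $\xi$. The last identity says that $\mathrm d_sf_\xi\wedge\zeta_j=(\xi^{a_j}-1)\sum_I\chi_I\,\mathrm d\mu_I$. Therefore
$$(\mathrm d_s+\mathrm d_sf_\xi\wedge)(s^{a_j}\zeta_j)=\Bigl(\frac\partial{\partial z_j}+t^{a_j}-s^{a_j}\Bigr)\sum_I\chi_I\,\mathrm d\mu_I .$$
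The components of $\mathrm d_s+\mathrm d_sf_\xi\wedge$ in the frame $\mathrm ds_i/s_i$ are the operators $D_i\otimes1+1\otimes D_i^\vee$. ∎

Termwise differentiation gives
$$\partial_{z_j}\varphi_{\sigma,g}(u)=\varphi_{\sigma,g}(u+a_j),\qquad\partial_{z_j}\varphi^\vee_{\sigma,g}(v)=-\varphi^\vee_{\sigma,g}(v+a_j).\tag{4.1}$$
Together with $Ap=-\delta-u$ and $Aq=\delta-v$, this shows that $t^u\mapsto\varphi_{\sigma,g}(u)$ and $t^v\mapsto\varphi^\vee_{\sigma,g}(v)$ annihilate the images of the $D_i$ and the $D^\vee_i$ respectively. A non-zero term has $p_j,q_j\in\mathbb Z_{\geq0}$ for $j\notin\sigma$. So two series belonging to the same $\sigma$ can be multiplied formally.

We recall two facts from [FF] and [MH, §5]. First, a full regular triangulation exists. Second, for such a $T$ and very generic $\delta$, the series converge absolutely on the non-empty open set $U_T\subset(\mathbb C^\times)^N$ defined as follows. For every $\sigma\in T$ and $j\notin\sigma$ with $|A_\sigma^{-1}a_j|=1$, the modulus of $z_j\prod_{i\in\sigma}z_i^{-(A_\sigma^{-1}a_j)_i}$ is less than a small constant depending only on $A$.

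For any $T$, the simplices $\operatorname{conv}(0,a_i:i\in\sigma)$ lie in $\Delta$ and have disjoint interiors. They cover $\Delta$ exactly when $T$ is full. Thus
$$\sum_{\sigma\in T}|\det A_\sigma|\le r,\quad\text{with equality if and only if $T$ is full.}\tag{4.2}$$

**Proposition 4.2.** *Let $\delta$ be very generic for a triangulation $T$. Then, as formal series,*
$$(\varphi_{\sigma,g}\otimes\varphi^\vee_{\sigma,g})(B)=\pi^{-d}\,|\det A_\sigma|\,\sin\pi A_\sigma^{-1}(\delta+g).\tag{4.3}$$
*If $T$ is full and regular and $z\in U_T\cap\Omega$, then $[B]$ is non-degenerate and $K=S_T$.*

*Proof.* By Lemma 4.1 and (4.1), the left side of (4.3) is killed by every $\partial_{z_j}$. So it equals its constant term.

A term $z_Iz^{p+q}$ can be constant only if $I=\sigma$ and $p_j=q_j=0$ for $j\notin\sigma$. This forces $b\equiv g$ modulo $\mathbb ZA_\sigma$, and exactly one such $b$ satisfies $b+\kappa\in\Pi_\sigma$. Put $w=A_\sigma^{-1}(\delta+b)$. Then $p_\sigma=-w$ and $q_\sigma=w-(1,\dots,1)$, and the constant term is
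$$\frac{(-1)^{|A_\sigma^{-1}(b-g)|}\,|\det A_\sigma|}{\Gamma(1-w)\Gamma(w)}.$$
The reflection formula gives (4.3).

Now let $T$ be full and regular. For $(\sigma,[g])\ne(\sigma',[g'])$, the convergent series $(\varphi_{\sigma,g}\otimes\varphi^\vee_{\sigma',g'})(B)$ is again constant. Its exponents lie in $q^{\sigma',g'}-q^{\sigma,g}+\mathbb Z^N$. This set does not contain $0$, because $\delta$ is very generic. Hence the series vanishes.

By (4.2) and Theorem 2.2, we have $r$ functionals on each of the $r$-dimensional spaces $\mathcal H$ and $\mathcal H^\vee$. The matrix of $[B]$ on them is diagonal and invertible. So they are bases of the dual spaces, and inverting this matrix gives $K=S_T$. ∎

**Remark 4.3.** To compare with [MH, Theorem 8.1], take $T$ unimodular, $u=(-\mathbf b,\mathbf a)$ and $v=(-\mathbf b',\mathbf a')$. Our $\varphi^\vee_{\sigma,0}(v)$ is $(-1)^{|A_\sigma^{-1}v|}$ times the dual series used there. That statement has $(-1)^{|\mathbf b'|}$ in place of this sign. The two agree if $h_0=0$ or $v=0$. In general their ratio is $(-1)^{S_0(v)}$ in the notation of [MH], a factor that is present in the dual periods in the proof given there.

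## 5. Rationality and poles

For $m\in\mathbb Z$, put
$$R_m(q)=\frac{\pi}{\sin\pi q\;\Gamma(1+q)\,\Gamma(1+m-q)}=-\frac{\Gamma(-q)}{\Gamma(1+m-q)}.$$
This is a rational function of degree $-m-1$. Its poles are the integers $q$ with $0\le q\le m$. They are simple, with residue $(-1)^q/(q!\,(m-q)!)$.

Multiply out the series in $S_T$ and put $w=p+q$. We obtain
$$S_T(u,v)=\sum_{w\in\mathbb Z^N,\ Aw=-u-v}S_{T,w}\,z^w,\qquad S_{T,w}=\sum_{\sigma\in T}S_{\sigma,w},$$
where
$$S_{\sigma,w}=\frac1{|\det A_\sigma|}\sum_q\ \prod_{j\notin\sigma}\frac{(-1)^{q_j}}{q_j!\,(w_j-q_j)!}\prod_{i\in\sigma}R_{w_i}(q_i).\tag{5.1}$$
The sum runs over the finitely many solutions of $Aq=\delta-v$ with $q_j\in\mathbb Z$ and $0\le q_j\le w_j$ for $j\notin\sigma$. In particular $S_{T,w}\in\mathbb Q(\delta)$.

**Lemma 5.1.** *For any triangulation $T$, $P_{u,v}S_{T,w}$ is a polynomial in $\delta$. If $T$ is full, then $\deg S_{T,w}\le\nu(u+v)-d$.*

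*Proof.* The poles of $S_{\sigma,w}$ are simple. They lie on hyperplanes $\ell(\delta)=m$, where $m\in\mathbb Z$ and $\ell$ is a primitive integral form vanishing on a wall $\tau=\sigma\setminus i$. We have
$$\ell(a_i)q_i=\ell(\delta-v)-\sum_{j\notin\sigma}\ell(a_j)q_j .$$
So the restriction of $(\ell(\delta)-m)S_{\sigma,w}$ to the hyperplane is
$$\frac{\ell(a_i)}{|\det A_\sigma|}\sum_q\ \prod_{j\notin\tau}\frac{(-1)^{q_j}}{q_j!\,(w_j-q_j)!}\prod_{j\in\tau}R_{w_j}(q_j).\tag{5.2}$$
Now $q$ runs over the solutions of $Aq=\delta-v$ with $q_j\in\mathbb Z$ and $0\le q_j\le w_j$ for all $j\notin\tau$. This sum depends on $\sigma$ only through $\tau$. So does the absolute value of the prefactor, which is the reciprocal of the index of $\mathbb ZA_\tau$ in $\mathbb Z^d\cap\ker\ell$.

Suppose $\ker\ell$ contains no facet of $\mathbb R_{\ge0}A$. Then every wall in $\ker\ell$ belongs to exactly two simplices, on opposite sides of $\ker\ell$. Their contributions (5.2) cancel.

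Suppose $\ell=\ell_F$. If the sum in (5.2) is non-empty, then
$$0\le m-\ell(v)=\sum_{j\notin\tau}\ell(a_j)q_j\le\sum_j\ell(a_j)w_j=-\ell(u+v).$$
So $\ell(\delta)-m$ is a factor of $P_{u,v}$. This proves the first assertion.

Up to a constant, (5.1) is a finite difference in $\delta$, of order $\sum_{j\notin\sigma}w_j$, of the function $\prod_{i\in\sigma}R_{w_i}\bigl((A_\sigma^{-1}(\delta-v))_i\bigr)$. Each difference lowers the degree of a rational function by at least one. Hence
$$\deg S_{\sigma,w}\le-|w|-d=|A_\sigma^{-1}(u+v)|-\sum_{j\notin\sigma}w_j\bigl(1-|A_\sigma^{-1}a_j|\bigr)-d .$$
If $T$ is full and $S_{\sigma,w}\neq0$, the sum over $j$ is non-negative. Moreover $|A_\sigma^{-1}\bullet|$ is then one of the linear forms defining $\nu$. ∎

*Proof of Theorems 1.2 and 1.3(1).* Fix a full regular $T$.

*Step 1: the generic form.* The spaces $\mathcal H,\mathcal H^\vee$ can be formed over the rational function field $\mathbb Q(\delta,z)$, and their formation commutes with field extension. Apply Proposition 4.2 at a point whose coordinates are algebraically independent over $\mathbb Q$. It shows that over $\mathbb Q(\delta,z)$ both spaces have dimension $r$ and $[B]$ is non-degenerate. Let $K^{\rm gen}(u,v)\in\mathbb Q(\delta,z)$ denote its inverse.

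Fix $\delta$ with algebraically independent coordinates. By Lemma 4.1, $[B]$ is a horizontal section over the connected set $\Omega$. It is non-degenerate at one point, hence everywhere. So $K^{\rm gen}(u,v)(\delta,\bullet)$ is regular on $\Omega$, and it equals $S_T(u,v)$ on $U_T\cap\Omega$.

*Step 2: interpolation.* Write $P=P_{u,v}$. By Lemma 5.1, the polynomials $PS_{T,w}$ all have degree at most $e=\deg P+\nu(u+v)-d$. Parameters with algebraically independent coordinates are Zariski dense. So we can choose finitely many of them, $\delta^{(i)}$, and polynomials $L_i$ of degree at most $e$, such that $G=\sum_iG(\delta^{(i)})L_i$ for every polynomial $G$ of degree at most $e$. Coefficient by coefficient,
$$P(\delta)\,S_T(u,v)(\delta,z)=\sum_iL_i(\delta)\,P(\delta^{(i)})\,S_T(u,v)(\delta^{(i)},z).$$
The right side converges on $U_T$ for every $\delta$. By Step 1, its sum lies in $\mathbb C[z,E^{-1}][\delta]$ and equals $PK^{\rm gen}(u,v)$. Since $K^{\rm gen}$ has rational coefficients, $PK^{\rm gen}(u,v)$ lies in $\mathbb Q[z,E^{-1}][\delta]$. Its degree in $\delta$ is at most $e$.

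*Step 3: non-resonant parameters.* Let $\delta$ be non-resonant and $z\in\Omega$. By Step 2, every $K^{\rm gen}(u,v)$ is regular at $(\delta,z)$. Let $K^0(u,v)$ be its value. The identities satisfied by $K^{\rm gen}$ specialize. Thus $K^0$ is a bilinear form on $\mathcal H\times\mathcal H^\vee$ with
$$\sum B_{bb'}K^0(u,b')K^0(b,v)=K^0(u,v),\qquad K^0(B)=r .$$
These identities show that $t^u\mapsto\sum B_{bb'}K^0(u,b')\,t^b$ is an idempotent endomorphism of $\mathcal H$ with trace $r$. Since $\dim\mathcal H=r$, it is the identity. So $[B]$ is non-degenerate with inverse $K^0$. Together with Step 2, this proves Theorem 1.3(1) and the non-resonant case of Theorem 1.2.

*Step 4: resonant parameters.* Let $z\in\Omega$ and $\ell_F(\delta)=m\in\mathbb Z$. Choose a basis of $\mathbb Z^d$ in which $\ell_F$ is the last coordinate. Write $f=f_F+f'$, where $f_F$ does not involve $t_d$ and $f'$ involves only positive powers of $t_d$.

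Let $\operatorname{res}\psi$ be the coefficient of $t_d^m$ in $e^{-f'}\psi$. Then $\operatorname{res}\circ D_d^\vee=0$, and
$$\operatorname{res}\circ D_i^\vee=\bigl(\theta_i-\delta_i-(\theta_if_F)\bigr)\circ\operatorname{res}\qquad(i<d).$$
So $\operatorname{res}$ maps $\mathcal H^\vee$ onto the analogous space for $f_F$. That space is non-zero by Theorem 2.2, because $f_F$ is non-degenerate with a Newton polytope of dimension $d-1$. (For $d=1$ the space is $\mathbb C$.)

Choose $\kappa$ with $\ell_F(\kappa)>m$, which does not change $[B]$. Every $b'$ occurring in $B$ lies in some $\Pi_I+\kappa$. Hence $\ell_F(b')>m$ and $\operatorname{res}t^{b'}=0$. So $[B]$ is degenerate, and the intersection form does not exist. ∎

## 6. Expansions attached to arbitrary triangulations

Let $\mathbb L$ be an algebraic closure of $\mathbb C(z)$. In this section $\mathcal H$ and $\mathcal H^\vee$ are formed over $\mathbb L(\delta)$. Call a bilinear form $S$ on them *covariant* if
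$$S(u+m,v-m)(\delta)=S(u,v)(\delta+m)\qquad(m\in\mathbb Z^d).$$
The coefficients (5.1) depend only on $w$ and $\delta-v$. So $K$ is covariant by Theorem 1.3(1). The following characterization is analogous to one given for Euler integrals in [MTe].

**Lemma 6.1.** *Every covariant form $S$ equals $r^{-1}S(B)\,K$.*

*Proof.* Write $S(\psi,\psi')=K(J\psi,\psi')$ with $J\in\operatorname{End}\mathcal H$. By covariance, $J$ commutes with the semilinear automorphisms $a(\delta)t^u\mapsto a(\delta+m)t^{u+m}$ of $\mathcal H$. The coefficients of its characteristic polynomial are therefore periodic rational functions of $\delta$, so they lie in $\mathbb L$. Let $V\neq0$ be an eigenspace of $J$. It is stable under these automorphisms.

Put $\mathfrak a=\{\psi\in\mathbb L[t^{\pm1}]\mid[\psi]\in V\}$. This is an ideal. The relation
$$\delta_i[\psi]=-[\theta_i\psi+\psi\,\theta_if]$$
shows that $\mathfrak a$ is stable under each $\theta_i$. It also shows that, after clearing denominators, every element of $V$ has a representative in $\mathbb L[t^{\pm1}]$. Hence $\mathfrak a\ne0$.

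A non-zero subspace stable under all $\theta_i$ contains a monomial. So $\mathfrak a$ is the unit ideal, and $J$ is a scalar. The scalar is determined by $K(B)=r$. ∎

*Proof of Theorem 1.3(2).* By (4.3), we have the formal identity
$$S_T(B)=\sum_{\sigma\in T}|\det A_\sigma|.$$
If every $S_T(u,v)$ is a formal expansion of $K(u,v)$, this number equals $K(B)=r$. Then $T$ is full by (4.2).

Conversely, let $T$ be full. Let $\mathcal M$ be the $\mathbb C[z]$-module of all formal series $\sum_{w\in\mathbb Z^N}c_wz^w$. The uniform degree bound of Lemma 5.1 gives $P_{u,v}S_T(u,v)\in\mathcal M[\delta]$.

Take any $\mathbb L$-linear map $\Lambda:\mathbb L\otimes_{\mathbb C[z]}\mathcal M\to\mathbb L$. Applying it coefficientwise in $\delta$ gives elements $\Lambda(S_T(u,v))\in\mathbb L(\delta)$. They define a bilinear form on $\mathcal H\times\mathcal H^\vee$, because $S_T$ annihilates the images of the $D_i$ and $D_i^\vee$. This form is covariant by (5.1), and its value on $B$ is $r\Lambda(1)$. Lemma 6.1 gives
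$$\Lambda(S_T(u,v))=\Lambda(1)K(u,v).$$

By Theorem 1.2 we can write $P_{u,v}K(u,v)=G/E^m$ with $G\in\mathbb C[z,\delta]$. The finitely many $\delta$-coefficients of $E^mP_{u,v}S_T(u,v)-G$ are killed by every $\Lambda$. So they are torsion elements of $\mathcal M$, and a single non-zero polynomial in $z$ annihilates them. This is the required identity. ∎

## 7. Examples

**Example 7.1 (an irregular, non-unimodular case).** Let $\Phi=e^{z_1x^2}h^{-\gamma}x^c$ with $h=z_2+z_3x$. The columns of $A$ are $(0,2)$, $(1,0)$ and $(1,1)$. The only full triangulation is $\{13,23\}$, and $|\det A_{13}|=2$. So neither [MH, Theorem 8.1] nor the formula of [GM] applies.

For $\kappa=(\varepsilon,\varepsilon^2)$ with small $\varepsilon>0$,
$$B=z_2z_3\,(1\otimes y^2x)+2z_1z_2(1\otimes yx^2+x\otimes yx)+2z_1z_3(x\otimes yx^2+x^2\otimes yx).$$
Reducing by $\nabla(1)$ and $\nabla^\vee(z_2/h)$ gives
$$\gamma^{-1}[B]=c\,\frac{\mathrm dx}x\otimes\frac{\mathrm dx}x-2z_1\,\mathrm dx\otimes\mathrm dx-\gamma\,\frac{\mathrm dh}h\otimes\frac{\mathrm dh}h .$$
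The intersection matrix of these three forms is therefore $2\pi\sqrt{-1}\operatorname{diag}\bigl(\tfrac1c,-\tfrac1{2z_1},-\tfrac1\gamma\bigr)$.

Put $s=\gamma-c$, $\zeta=z_1z_2^2/z_3^2$, and
$$F=\sum_{m\ge0}\frac{(c)_{2m}\,\zeta^m}{(1-s)_{2m}\,m!},\qquad G_j=\sum_{m\ge0}\frac{(\gamma+j)_{2m}\,\zeta^m}{(2m+j)!\,\bigl(1+\frac{s+j}2\bigr)_m}\quad(j=0,1).$$
Let $\vee$ denote the substitution $(\gamma,c,\zeta)\mapsto(-\gamma,-c,-\zeta)$. Theorem 1.3 with $u=v=0$ reads
$$\frac{FF^\vee}{cs}-\frac{G_0G_0^\vee}{\gamma s}-\frac{2\gamma\zeta}{1-s^2}\,G_1G_1^\vee=\frac1{\gamma c}.$$

**Example 7.2 (a point of the discriminant).** Let $\Phi=(1+2x+x^2)^{-\gamma}x^c$ with generic $\gamma$ and $c$. Here $r=2$, whereas $\dim H=1$. With $\kappa$ as above,
$$B=2\bigl(1\otimes y^2x(1+x)+yx(1+x)\otimes yx\bigr).$$
The contiguity relations of the beta integral reduce this to
$$\gamma^{-1}[B]=\frac{c(2\gamma-c)}{2\gamma}\,\frac{\mathrm dx}x\otimes\frac{\mathrm dx}x .$$
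Theorem 1.1 gives $\langle\frac{\mathrm dx}x,\frac{\mathrm dx}x\rangle_{ch}=2\pi\sqrt{-1}\bigl(\frac1c+\frac1{2\gamma-c}\bigr)$, in agreement with the residue formula of [CM].

## Appendix: Proof of the estimate (3.2)

Write $\operatorname{Log}t\in\mathbb R^d$ for the vector of logarithms of the moduli of the $t_i$. In logarithmic coordinates, the coefficients of $\alpha$ and all their derivatives are $O(e^{-M\|\operatorname{Log}t\|})$ for every $M$. The same holds for $\beta$.

Since $\operatorname{Log}t=\rho+\operatorname{Log}s$, the coefficients of $\Psi_{J,0}$ and all their derivatives are $O(e^{-M(\|\rho\|+\|\operatorname{Log}s\|)})$ for every $M$. Now $\Psi_{J,b'}=e^{b'\cdot\rho}e^{\sqrt{-1}\,b'\cdot\phi}\Psi_{J,0}$. Integration by parts in $\phi$ gives
$$\|\Theta_{J,b'}(\rho)\|\le C'_M(1+\|b'\|)^{-M}e^{b'\cdot\rho-M\|\rho\|}.$$

A point of $W_{I,b}(\lambda)$ has the form $\rho=-\lambda'w$, where $\lambda'\ge0$ and $\|w-b'\|\le C$. The constant $C$ depends only on $A$ and $\kappa$. Hence
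$$b'\cdot\rho=-\lambda'\|w\|^2+(b'-w)\cdot\rho\le C\|\rho\|.$$
Taking $M\ge C+1$ proves (3.2). ∎

## References

[AG] A. Aizenbud, D. Gourevitch, *Schwartz functions on Nash manifolds*, Int. Math. Res. Not. (2008).

[AS] A. Adolphson, S. Sperber, *On twisted de Rham cohomology*, Nagoya Math. J. 146 (1997), 55–81.

[BH] L. Borisov, Z. Han, *On hypergeometric duality conjecture*, Adv. Math. 442 (2024), 109582.

[CCIT] T. Coates, A. Corti, H. Iritani, H.-H. Tseng, *Hodge-theoretic mirror symmetry for toric stacks*, J. Differential Geom. 114 (2020).

[CM] K. Cho, K. Matsumoto, *Intersection theory for twisted cohomologies and twisted Riemann's period relations I*, Nagoya Math. J. 139 (1995).

[FF] M.-C. Fernández-Fernández, *Irregular hypergeometric $\mathcal D$-modules*, Adv. Math. 224 (2010).

[FSY] J. Fresán, C. Sabbah, J.-D. Yu, *Quadratic relations between periods of connections*, Tohoku Math. J. 75 (2023).

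[Fu] L. Fu, *The stable GKZ hypergeometric $\mathcal D$-module*, arXiv:2602.16941.

[GKZ] I. M. Gelfand, M. M. Kapranov, A. V. Zelevinsky, *Discriminants, Resultants, and Multidimensional Determinants*, Birkhäuser, 1994.

[GM] Y. Goto, S.-J. Matsubara-Heo, *Homology and cohomology intersection numbers of GKZ systems*, arXiv:2006.07848.

[Hi] M. Hien, *Periods for flat algebraic connections*, Invent. Math. 178 (2009).

[MH] S.-J. Matsubara-Heo, *Euler and Laplace integral representations of GKZ hypergeometric functions*, arXiv:1904.00565.

[MTa] S.-J. Matsubara-Heo, N. Takayama, *An algorithm of computing cohomology intersection number of hypergeometric integrals*, Nagoya Math. J. 246 (2022), 256–272.

[MTe] S.-J. Matsubara-Heo, S. Telen, *Twisted cohomology and likelihood ideals*, arXiv:2301.13579.
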